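\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Splines and products of linear forms]
{Splines on polyhedral complexes and products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15, Secondary 13D40, 52C35}
\keywords{polyhedral spline, dimension formula, dual graph, partial fractions.}

\begin{abstract}
McDonald and Schenck determined the first three coefficients of the
polynomial which counts $C^r$ splines of large degree on a
$d$--dimensional polyhedral complex. We give a short, self-contained
proof of their formula by linear algebra. Multiplying the cokernel of
the smoothness conditions by an ideal generated by products of linear
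forms turns it into an explicit direct sum of cyclic modules, and the
formula is read off from the summands. The proof needs no
localization, associated primes, dimension theory or free resolutions.
For $d=2$ it also gives a degree from which the formula is exact.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BR}, Billera and Rose carried the algebraic study of splines
begun in \cite{B} over to a $d$--dimensional polyhedral complex
$P\subseteq\R^d$. They showed that the dimension of the space $C^r_k(P)$
of splines of smoothness $r$ and degree at most $k$ is eventually a
polynomial in $k$, and found its two leading coefficients. For planar
triangulations the whole polynomial was known from work of Alfeld and
Schumaker \cite{AS}. The third coefficient in the polyhedral case is
due to McDonald and Schenck.

To state their result, let $d\ge 2$, and suppose $P$ has $f_d$ cells and
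$f^0_{d-1}$ interior facets. Call a cycle $\psi$ in the dual graph of $P$
{\em concurrent} if the hyperplanes spanned by the facets it crosses
belong to one pencil. Let $n(\psi)$ be the number of distinct
hyperplanes among them, and let $\Psi$ be the set of concurrent cycles.

\begin{thm}[\cite{MS}]\label{thm:MS}
As $k\to\infty$,
\begin{multline*}
\dim C^r_k(P)=(f_d-f^0_{d-1})\binom{k+d}{d}+f^0_{d-1}\binom{k+d-r-1}{d}\\
+\binom{k+d-2}{d-2}\sum_{\psi\in\Psi}c_\psi+O(k^{d-3}),
\end{multline*}
where
\[
c_\psi=\binom{r+2}{2}+\sum_{i\ge1}\max\{r+1+i(1-n(\psi)),\,0\}.
\]
When $d=2$, the error term is zero for $k\gg0$.
\end{thm}

The problem is to measure the cokernel $N$ of the smoothness conditions.
The proof in \cite{MS}, also presented in the survey \cite{S}, finds the
possible codimension two associated primes of $N$ and computes the
localization at each. It then assembles a map out of $N$ whose kernel and
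cokernel are supported in codimension at least three, and discards these
by dimension theory. The number $c_\psi$ is taken from a free resolution
in \cite{SS}, which rests on a rank computation in \cite{Schu}. DiPasquale
\cite{D2} extends the formula to mixed smoothness and boundary
conditions, by localizing a chain complex and studying the associated
primes of its homology.

In this note we replace the local analysis by a single global
isomorphism. For an ideal $J$ generated by certain products of linear
forms, Theorem~\ref{thm:main} states that
\[
JN\simeq\bigoplus_{\psi\in\Psi}R/I_\psi
\]
up to shifts in degree. Here $R$ is the polynomial ring, and $I_\psi$ is
generated by the $(r+1)^{st}$ powers of the linear forms along $\psi$. We
prove this by writing down one generator for each cycle and checking
independence. What is left over, $N/JN$, is small by a partial fraction
expansion, and $c_\psi$ is found by counting roots of a polynomial in one
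variable. No outside result is used in the proof.

Several ingredients are not new. The graphs $G_\xi$ of
Section~\ref{sec:main}, the observation that they consist of paths and
cycles of which only the cycles count, and the maps $N\to R/I_\psi$ come
from \cite{MS}. DiPasquale \cite{D1} multiplies splines by products of
powers of linear forms to cut down their support, and uses localization
to compare the spline module with a submodule of locally supported
splines. Our use of products in $N$ is in the same spirit. The sources of
Lemmas~\ref{lem:products} and~\ref{lem:powers} are given where they
appear. Our contribution is the exact splitting of $JN$ and the proof
which results from it.

\begin{exm}\label{exm:frame}
Let $P$ be the complex below, which is also the running example of
\cite{D1}.
\begin{center}
\begin{tikzpicture}[scale=.55]
\draw (-2,-2) rectangle (2,2);
\draw (-1,-1) rectangle (1,1);
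\draw (1,1)--(2,2) (-1,1)--(-2,2) (1,-1)--(2,-2) (-1,-1)--(-2,-2);
\end{tikzpicture}
\end{center}
It has four interior vertices, but five concurrent cycles. In
Section~\ref{sec:examples} we obtain the following values, valid for
every $k\ge 6r+4$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|}
\hline r&\dim C^r_k(P)\\
\hline 0&\frac52k^2-\frac12k+2\\
\hline 1&\frac52k^2-\frac{17}2k+13\\
\hline 2&\frac52k^2-\frac{33}2k+42\\
\hline 3&\frac52k^2-\frac{49}2k+85\\
\hline
\end{array}
\]
\end{exm}

\section{Algebraic preliminaries}

Let $P$ be a finite, pure $d$--dimensional complex of convex polytopes in
$\R^d$, with $d\ge2$. A {\em cell} is a $d$--face, and an {\em interior
facet} is a $(d-1)$--face lying in two cells. Implied constants may
depend on $P$ and $r$.

\begin{defn}
The {\em dual graph} $G$ has the cells $\sigma$ as vertices and the
interior facets $\tau$ as edges, each $\tau$ joining the two cells that
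contain it. A {\em cycle} is a connected subgraph in which every vertex
has valence two.
\end{defn}

As in \cite{MS}, an element of $C^r_k(P)$ is a family $(F_\sigma)$ of
polynomials of degree at most $k$, such that $F_\sigma$ and $F_{\sigma'}$
have the same derivatives of order at most $r$ along any facet common to
$\sigma$ and $\sigma'$. In \cite{MS} the complex is assumed to be
hereditary, which ensures that these families are $C^r$ functions. We
will not need that hypothesis.

\subsection{Splines and flows}
View $\R^d$ as the hyperplane $x_{d+1}=1$ in $\R^{d+1}$, and let
$R=\R[x_1,\dots,x_{d+1}]$. Homogenization identifies the polynomials of
degree at most $k$ on $\R^d$ with the space $R_k$ of forms of degree $k$.
For a graded module $M$, we write $M(-a)_k=M_{k-a}$.

Let $l_1,\dots,l_h\in R_1$ define the distinct hyperplanes spanned by
interior facets, and let $l_\tau$ be the one which vanishes on $\tau$.
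Taking $l_\tau$ as a coordinate shows that the smoothness condition along
$\tau$ is $l_\tau^{r+1}\mid F_\sigma-F_{\sigma'}$. Orient the edges of $G$.
Put $\epsilon(\sigma,\tau)=1$ if $\tau$ leaves $\sigma$, $-1$ if it enters
$\sigma$, and $0$ otherwise. Then, as in \cite{BR}, $C^r_k(P)$ is the
degree $k$ part of the kernel of
\[
\bigoplus_\sigma R\longrightarrow\bigoplus_\tau R/\langle l_\tau^{r+1}\rangle,
\qquad (F_\sigma)\longmapsto
\Big(\sum_\sigma\epsilon(\sigma,\tau)F_\sigma\Big)_\tau .
\]
Let $N$ be the cokernel. By rank and nullity,
\begin{equation}\label{eq:rank}
\dim C^r_k(P)=(f_d-f^0_{d-1})\dim R_k+f^0_{d-1}\dim R_{k-r-1}+\dim N_k .
\end{equation}

A {\em flow} on $G$ is a family $(w_\tau)$ of elements of an abelian group
with $\sum_\tau\epsilon(\sigma,\tau)w_\tau=0$ at every vertex $\sigma$. By
its definition, $N$ has one generator $e_\tau$ of degree zero for each
edge, with the defining relations
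\begin{equation}\label{eq:rel}
(e_\tau)\text{ is a flow},\qquad l_\tau^{r+1}e_\tau=0\ \text{ for all }\tau .
\end{equation}

\subsection{Products of linear forms}
The letter $\xi$ always denotes a linear subspace of $\R^{d+1}$ of
codimension two. When $d=2$, this is a point of the projective plane.

\begin{defn}
Let $g_\xi$ be the product of those $l_i^{r+1}$, $1\le i\le h$, which do not
vanish identically on $\xi$. Let $J\subseteq R$ be the ideal generated by
all the $g_\xi$.
\end{defn}

The proof of the next lemma is the usual partial fraction expansion
along a hyperplane arrangement, with denominators cleared. See
\cite{BV}, \cite{DP} and \cite{Be} for finer decompositions of this kind.

\begin{lem}\label{lem:products}
We have $\dim(R/J)_k=O(k^{d-3})$. If $d=2$, then $(R/J)_k=0$ for
$k\ge h(r+1)-2$.
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m$ be a list in which each $l_i$ occurs $r+1$
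times, so that $m=h(r+1)$. For $Y\subseteq\{1,\dots,m\}$, put
$p_Y=\prod_{i\notin Y}\lambda_i$, and let $\rho(Y)$ be the dimension of the
span of $\{\lambda_i\mid i\in Y\}$. Choose a complement to this span in
$R_1$. It generates a polynomial subring $T_Y$ in $d+1-\rho(Y)$ variables,
and $R=T_Y+\sum_{i\in Y}\lambda_iR$. Multiplying by $p_Y$ gives
\[
p_YR=p_YT_Y+\sum_{i\in Y}p_{Y\setminus\{i\}}R .
\]
Start with $Y=\{1,\dots,m\}$, where $p_Y=1$, and iterate. The result is
$R=\sum_Yp_YT_Y$.

If $\rho(Y)\le2$, the $\lambda_i$ with $i\in Y$ vanish on a common $\xi$.
Then $g_\xi$ divides $p_Y$, so $p_YT_Y\subseteq J$. Hence $R/J$ is spanned
by the graded subspaces $p_YT_Y$ with $\rho(Y)\ge3$. For these, $T_Y$ has
at most $d-2$ variables, which gives the estimate. If $d=2$, they have
$T_Y=\R$ and $\deg p_Y\le m-3$.
\end{proof}

\section{Main Theorem}\label{sec:main}

By \eqref{eq:rank} we must count $N$, and by Lemma~\ref{lem:products} it
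will be enough to count $JN$. Multiplying the flow $(e_\tau)$ by $g_\xi$
confines it to a disjoint union of paths and cycles, where a flow has
just one value for each cycle. These values generate $JN$. Sending a unit
flow around each cycle shows that they are independent.

\subsection{Concurrent cycles}

\begin{defn}[\cite{MS}]
Let $G_\xi$ be the subgraph of $G$ formed by the edges $\tau$ such that
$l_\tau$ vanishes on $\xi$. Thus $\Psi$ is the set of cycles which lie in
some $G_\xi$. For $\psi\in\Psi$, put
$I_\psi=\langle l_\tau^{r+1}\mid\tau\text{ is an edge of }\psi\rangle$.
\end{defn}

\begin{lem}\label{lem:valence}
Each connected component of $G_\xi$ is a path or a cycle.
\end{lem}

\begin{proof}
We must show that every valence is at most two. The linear forms
vanishing on $\xi$ make up a space of dimension two, so it suffices to
show that the forms $L_1,L_2,L_3$ of three distinct facets of a cell are
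independent. By convexity we may take them to be nonnegative on the cell.
In a relation $\sum a_iL_i=0$, some two coefficients have nonnegative
product, say $a_1a_2\ge0$. At a relative interior point of the third
facet, $L_3=0$ and $L_1,L_2>0$. So $a_1=a_2=0$, and then $a_3=0$.
\end{proof}

Consecutive edges of $\psi\in\Psi$ are distinct facets of one cell, so
$n(\psi)\ge2$. Therefore $\psi$ lies in $G_\xi$ for exactly one
$\xi=\xi(\psi)$, the common zero set of its linear forms. Write $g_\psi$
for $g_{\xi(\psi)}$. Choose a basis $x,y,u_1,\dots,u_{d-1}$ of $R_1$ in
which $x$ and $y$ vanish on $\xi(\psi)$. The generators of $I_\psi$ lie in
$S=\R[x,y]$. If $A_\psi$ is the quotient of $S$ by these generators, then
\begin{equation}\label{eq:poly}
R/I_\psi=A_\psi[u_1,\dots,u_{d-1}].
\end{equation}
Any linear factor of $g_\psi$ can be chosen as the variable $u_1$. Hence
{\em multiplication by $g_\psi$ is injective on $R/I_\psi$}.

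\subsection{The splitting of $JN$}
Choose an edge $\tau_\psi$ in each $\psi\in\Psi$, and put
$z_\psi=g_\psi e_{\tau_\psi}\in JN$.

\begin{thm}\label{thm:main}
The map $(a_\psi)\mapsto\sum a_\psi z_\psi$ is an isomorphism of graded
modules
\[
\bigoplus_{\psi\in\Psi}(R/I_\psi)(-\deg g_\psi)\longrightarrow JN .
\]
\end{thm}

\begin{proof}
Fix $\xi$. By \eqref{eq:rel}, $(g_\xi e_\tau)$ is a flow which is zero on
every edge outside $G_\xi$. Now use Lemma~\ref{lem:valence}. On a path
component the flow is zero, as one sees by starting at an end. On a cycle
$\psi$ of $G_\xi$, consecutive values agree up to sign, so
$g_\xi e_\tau=\pm z_\psi$ for every edge $\tau$ of $\psi$. Since
$l_\tau^{r+1}e_\tau=0$, this gives $I_\psi z_\psi=0$, and the map is well
defined. Each generator $g_\xi e_\tau$ of $JN$ is either $0$ or some
$\pm z_\psi$, so the map is onto.

For injectivity, fix $\psi\in\Psi$ and traverse it in the direction of
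$\tau_\psi$. Let $s_\tau$ be $1$, $-1$ or $0$ according as $\tau$ is used
forwards, backwards or not at all. The classes of the $s_\tau$ in
$R/I_\psi$ satisfy \eqref{eq:rel}, so $e_\tau\mapsto s_\tau$ defines a
homomorphism $\pi\colon N\to R/I_\psi$, with $\pi(z_\psi)=g_\psi$. For any
other $\varphi\in\Psi$ we have $\pi(z_\varphi)=g_\varphi s_{\tau_\varphi}=0$:
\begin{itemize}
\item If $\xi(\varphi)=\xi(\psi)$, then $\varphi$ and $\psi$ are different
components of $G_{\xi(\psi)}$, so $s_{\tau_\varphi}=0$.
\item If $\xi(\varphi)\ne\xi(\psi)$, then some linear form of $\psi$ does not
vanish on $\xi(\varphi)$. Its $(r+1)^{st}$ power divides $g_\varphi$, so
$g_\varphi\in I_\psi$.
\end{itemize}
Applying $\pi$ to a relation $\sum a_\varphi z_\varphi=0$ therefore gives
$g_\psi a_\psi=0$ in $R/I_\psi$, and so $a_\psi=0$ in $R/I_\psi$.
\end{proof}

\subsection{The dimension formula}
It remains to count the summands. The following count goes back to
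Schumaker \cite{Schu}. Our proof is the duality argument of Geramita and
Schenck \cite{GS}, written in one variable.

\begin{lem}\label{lem:powers}
The algebra $A_\psi$ is zero in degrees above $2r$, and
$\dim A_\psi=c_\psi$.
\end{lem}

\begin{proof}
The degrees $j\le r$ contribute $\binom{r+2}{2}$. Let $j=r+i$ with $i\ge1$,
and let $n=n(\psi)$. Choose $x,y$ so that the linear forms of $\psi$ are,
up to scalars, $L_\nu=x+t_\nu y$ with $t_1,\dots,t_n$ distinct. To a linear
functional $\theta$ on $S_j$ attach the polynomial
\[
q(t)=\theta\big((x+ty)^j\big)=\sum_{b=0}^j\binom jb\theta(x^{j-b}y^b)\,t^b .
\]
This identifies the dual of $S_j$ with the polynomials of degree at most
$j$. For $0\le b<i$, the derivative $q^{(b)}(t_\nu)$ is a nonzero multiple
of $\theta(y^bL_\nu^{j-b})$, and these forms $y^bL_\nu^{j-b}$ are a basis of
$L_\nu^{r+1}S_{i-1}$. So $\theta$ factors through $(A_\psi)_j$ exactly when
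$\prod_\nu(t-t_\nu)^i$ divides $q$. Thus
\[
\dim(A_\psi)_{r+i}=\max\{r+i+1-ni,\,0\}.
\]
This is zero for $i>r$, because $n\ge2$. Summing over all degrees gives
$c_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
By Theorem~\ref{thm:main},
\begin{equation}\label{eq:N}
\dim N_k=\sum_{\psi\in\Psi}\dim(R/I_\psi)_{k-\deg g_\psi}+\dim(N/JN)_k .
\end{equation}
By \eqref{eq:poly} and Lemma~\ref{lem:powers}, once $k-\deg g_\psi\ge2r$ the
term indexed by $\psi$ is
\[
\sum_{j=0}^{2r}\dim(A_\psi)_j\binom{k-\deg g_\psi-j+d-2}{d-2}
=c_\psi\binom{k+d-2}{d-2}+O(k^{d-3}),
\]
and it is exactly $c_\psi$ if $d=2$. The module $N/JN$ is a quotient of
$(R/J)^{f^0_{d-1}}$. So by Lemma~\ref{lem:products} the last term of
\eqref{eq:N} is $O(k^{d-3})$, and is eventually zero if $d=2$. Now
substitute in \eqref{eq:rank}.
\end{proof}

\begin{cor}\label{cor:planar}
Suppose $d=2$ and the interior edges of $P$ span $h\ge1$ distinct lines.
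For all $k\ge h(r+1)-2$,
\[
\dim C^r_k(P)=\frac{f_2}{2}k^2+\frac{3f_2-2(r+1)f_1^0}{2}\,k
+f_2+\Big(\binom r2-1\Big)f_1^0+\sum_{\psi\in\Psi}c_\psi .
\]
With $n=n(\psi)$ and $\alpha=\lfloor\frac{r+1}{n-1}\rfloor$,
\[
c_\psi=\binom{r+2}{2}+\frac{\alpha}{2}\big(2r+3+\alpha-n(1+\alpha)\big).
\]
\end{cor}

\begin{proof}
In this range $(N/JN)_k=0$, by Lemma~\ref{lem:products}. At least two of
the lines pass through $\xi(\psi)$, so $\deg g_\psi\le(h-2)(r+1)$ and
$k-\deg g_\psi\ge2r$. Hence $\dim N_k=\sum c_\psi$. Since $k\ge r-1$, we have
$\dim R_{k-r-1}=(k-r+1)(k-r)/2$, and the first formula is the expansion of
\eqref{eq:rank}. The second comes from summing $r+1+i(1-n)$ over
$1\le i\le\alpha$.
\end{proof}

In \cite{MS}, $n$ is the number of minimal generators of $I_\psi$. By the
case $i=1$ in the proof of Lemma~\ref{lem:powers}, that number is
$\min\{n(\psi),r+2\}$. The two conventions give the same $c_\psi$, since
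$c_\psi=\binom{r+2}{2}$ whenever $n\ge r+2$.

\section{Examples and connection to associated primes}\label{sec:examples}

We return to Example~\ref{exm:frame}, where $f_2=5$, $f_1^0=8$ and $h=6$.
The dual graph is a wheel with four spokes. The triangle around each
interior vertex is concurrent, with $n=3$ and $\deg g_\psi=3(r+1)$. The rim
is concurrent at the center of the picture, with $n=2$ and
$\deg g_\psi=4(r+1)$. Every other cycle crosses both diagonals and a side of
the inner square, so it is not concurrent. Thus $JN$ has five summands.
Corollary~\ref{cor:planar} applies for $k\ge6r+4$, and its constant term is
made up as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline r&f_2+\big(\binom r2-1\big)f_1^0&\text{four triangles}&\text{rim}&\text{total}\\
\hline 0&-3&4&1&2\\
\hline 1&-3&12&4&13\\
\hline 2&5&28&9&42\\
\hline 3&21&48&16&85\\
\hline
\end{array}
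\]

\begin{exm}
Let $P$ be a triangulated disk in the plane. Consecutive edges of a
concurrent cycle $\psi$ are sides of one triangle, so $\xi(\psi)$ is their
common vertex. The concurrent cycles are therefore the rings of triangles
around the $f_0^0$ interior vertices, and $n(\psi)$ is the number of slopes
at the vertex. Since $f_2-f_1^0=1-f_0^0$, Theorem~\ref{thm:MS} reduces to
the polynomial of Alfeld and Schumaker \cite{AS}.
\end{exm}

\subsection{Connection to associated primes}
The sum in \cite{MS} runs over the cycles of those $G_\xi$ for which the
ideal $I(\xi)$ of $\xi$ is associated to $N$. The next corollary shows that
this index set is $\Psi$. It also recovers the local description of $N$
given in \cite{MS}. It was not used above.

\begin{cor}
The associated primes of $N$ of codimension at most two are exactly the
ideals $I(\xi(\psi))$ with $\psi\in\Psi$. For every $\xi$,
\[
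N_{I(\xi)}\simeq\bigoplus_{\xi(\psi)=\xi}(R/I_\psi)_{I(\xi)} .
\]
\end{cor}

\begin{proof}
Let $Q$ be a prime of codimension at most two. The linear forms in $Q$
vanish on a common $\xi$, so $g_\xi\notin Q$ and $N_Q=(JN)_Q$. By
\eqref{eq:poly} and Lemma~\ref{lem:powers}, $I_\psi$ is
$I(\xi(\psi))$--primary. Both claims now follow from
Theorem~\ref{thm:main}.
\end{proof}

\vskip .05in
\noindent{\bf Concluding Remarks and Questions}:
\begin{enumerate}
\item The range in Corollary~\ref{cor:planar} is sharp for a square cut
into four quadrants: there $h=2$ and
$N\simeq R/\langle x^{r+1},y^{r+1}\rangle$, whose dimension first reaches
$(r+1)^2$ in degree $2r$. For large complexes a better range is known.
Using Castelnuovo--Mumford regularity, DiPasquale \cite{D3} shows that for
hereditary $P$ one may replace $h$ by the largest number of interior edges
in the union of two adjacent cells. Can this be recovered by using shorter
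products in place of the $g_\xi$?
\item Equation \eqref{eq:N} is exact in every degree, so the remaining
coefficients of the dimension polynomial depend only on $N/JN$ and on the
terms already computed. Does $N/JN$ admit a useful description in terms of
subspaces of codimension three?
\end{enumerate}

\end{document}
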